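\documentclass{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{conjecture}{Conjecture}

\newcommand{\Z}{\mathbb Z}

\begin{document}

\title{Splitting designs into classes of prescribed sizes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A conjecture of Alon and Yuster states that, if a graph $H$ of average degree $d$ decomposes $K_n$, then some such decomposition splits into $(n-1)/d+O(1)$ classes of vertex--disjoint copies of $H$. We prove the conjecture and find the exact minimum number of classes for every graph or uniform hypergraph $H$ and all large $n$. This follows from a version of Baranyai's theorem for designs: for large $n$, a single inequality decides whether some $H$--design of order $n$ splits into almost regular classes of given sizes. We also prove, for large orders, the conjecture of Colbourn, Horsley and Wang on block colourings of partial Steiner triple systems.
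\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

Let $H$ be an $r$--uniform hypergraph, or \emph{$r$--graph}, with $r\ge 2$. We assume throughout that $H$ has $h$ vertices, $m\ge1$ edges and no isolated vertices. An \emph{$H$--decomposition} of an $r$--graph $G$ is a partition of its edges into copies of $H$, called \emph{blocks}. When $G$ is the complete $r$--graph $K_n^r$ we speak of an \emph{$H$--design} of order $n$.

If $G$ has an $H$--decomposition then it is \emph{$H$--divisible}: for $0\le l<r$, the degree in $G$ of every $l$--set is divisible by the greatest common divisor of the degrees of the $l$--sets in $H$. We call $n$ \emph{admissible} if $K_n^r$ is $H$--divisible. Designs exist for all large admissible orders, by theorems of Wilson \cite{wilson} for graphs, Keevash \cite{keevash1} for complete $r$--graphs, and Glock, K\"uhn, Lo and Osthus \cite{gklo} in general.

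A \emph{partial parallel class} is a family of vertex--disjoint blocks. Let $\chi(H,n)$ be the least $t$ such that some $H$--design of order $n$ is a union of $t$ partial parallel classes. If $H$ is a graph of average degree $d$, then $\chi(H,n)\ge (n-1)/d$.

\begin{conjecture}[Alon and Yuster \cite{alonyuster}]\label{conj:ay}
For every graph $H$ of average degree $d$ there is a constant $C(H)$ such that $\chi(H,n)\le (n-1)/d+C(H)$ for all large admissible $n$.
\end{conjecture}

Alon and Yuster proved the bound $(1+o(1))(n-1)/d$. The lower bound is attained exactly by the \emph{resolvable} designs, in which every class covers all the vertices. These exist for large $n$ under additional divisibility conditions, one of which is $h\mid n$. This was shown by Ray-Chaudhuri and Wilson \cite{rcw} for complete graphs, by Dukes and Ling \cite{dukesling} for all graphs, and by Keevash \cite{keevash2} for hypergraphs. Classes which cover every vertex a fixed number of times are treated in \cite{dlm,incomplete}, and the resolvability of random Steiner systems in \cite{random}. For the other admissible orders the case of triangles is settled by the Hanani triple systems \cite{hanani}, but Bailey and Darijani \cite{bailey} point out that the value of $\chi(H,n)$ is open even for stars.

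One may also prescribe the sizes of the classes. Let $\mu(n)$ be the largest number of triples in a partial Steiner triple system of order $n$.

\begin{conjecture}[Colbourn, Horsley and Wang \cite{chw1}]\label{conj:chw}
Apart from some small orders $n$, for all positive integers $b_1,\ldots,b_t\le n/3$ with sum at most $\mu(n)$ there is a partial Steiner triple system of order $n$ which splits into partial parallel classes of sizes $b_1,\ldots,b_t$.
\end{conjecture}

The same authors \cite{chw2} proved this when all the sizes are at most $n/3-O(n^{2/3})$.

In this paper we answer a question which contains both problems. A family of blocks is \emph{almost regular} if the numbers of its members through any two vertices differ by at most one. For families with at most $n/h$ blocks, this is the same as being a partial parallel class. Baranyai's theorem \cite{baranyai} says that the edges of $K_n^r$ can be split into almost regular families of any prescribed sizes. We determine when the same can be done with the blocks of an $H$--design.

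Let $n$ be admissible and put
$$
b=\frac1m\binom nr,\qquad N=\frac{hb}{n}=\frac{h}{rm}\binom{n-1}{r-1}.
$$
These are the number of blocks and the average number of blocks through a vertex. Let $d_1$ be the degree of some vertex of $H$, and let $\gamma$ be the greatest common divisor of the differences between the vertex degrees of $H$. If a vertex lies in $\rho$ blocks of a design, then
\begin{equation}\label{eq:cong}
d_1\rho\equiv\binom{n-1}{r-1}\pmod{\gamma},
\end{equation}
where congruence modulo $0$ means equality. If $\gamma>0$, the solutions form one residue class modulo $g=\gamma/\gcd(d_1,\gamma)$. If $\gamma=0$, the only solution is $N$ and we put $g=1$. Let $R$ be the least solution of \eqref{eq:cong} with $R\ge N$, and define $a$ by
\begin{equation}\label{eq:a}
aR+(n-a)(R-g)=hb.
\end{equation}
We will see that $a$ is an integer with $0<a\le n$. Finally, for an integer $k\ge 0$ let
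$$
\varphi_a(k)=a\lfloor k/n\rfloor+\min\{a,\;k\bmod n\}.
$$

\begin{theorem}\label{thm:main}
For every $H$ there is $n_0$ such that the following holds for all admissible $n\ge n_0$. Let $b_1,\ldots,b_t$ be positive integers with sum $b$. There is an $H$--design of order $n$ which splits into almost regular families of sizes $b_1,\ldots,b_t$ if and only if
\begin{equation}\label{eq:main}
\sum_{i=1}^t\varphi_a(hb_i)\ge aR.
\end{equation}
\end{theorem}

The threshold $n_0$, which we do not estimate, is independent of the number and the sizes of the families. Taking the sizes as equal as possible gives an exact form of Conjecture \ref{conj:ay}.

\begin{corollary}\label{cor:chi}
For every $H$ and all large admissible $n$,
$$
\chi(H,n)=\max\left\{R,\ \left\lceil \frac{b}{\lfloor n/h\rfloor}\right\rceil\right\}.
$$
In particular, if $H$ is a graph of average degree $d$, then $\chi(H,n)\le (n-1)/d+h$.
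\end{corollary}

For the star $K_{1,e}$ with $e\ge2$, the number $R$ is the least integer which is at least $(n-1)(e+1)/(2e)$ and congruent to $n-1$ modulo $e-1$. This answers the question of Bailey and Darijani for large $n$. The term $R$ cannot be dropped: for $e=3$ and $n\equiv 4\pmod{12}$ it exceeds the other term by one.

Condition \eqref{eq:main} always holds when $g=1$, and then Baranyai's theorem carries over unchanged.

\begin{corollary}\label{cor:baranyai}
Suppose that $g=1$ and that $n$ is large and admissible. For all positive integers $b_1,\ldots,b_t$ with sum $b$, some $H$--design of order $n$ splits into almost regular families of sizes $b_1,\ldots,b_t$. In particular, this holds for Steiner systems $S(r,h,n)$.
\end{corollary}

Our construction also applies to nearly complete hosts, which gives the next result.

\begin{corollary}\label{cor:chw}
Conjecture \ref{conj:chw} holds for all sufficiently large $n$.
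\end{corollary}

In Section \ref{sec:words} we describe the vertices to be covered by each family as a periodic word, and we collect the results on matchings that we need. Section \ref{sec:dec} turns the words into blocks. Its last step relies on a decomposition theorem of Keevash and on his encoding of resolvable designs \cite{keevash2,keevash3}. That encoding gives classes of essentially equal size, so we first reduce every family to a remainder of a common size. Theorem \ref{thm:main} and its corollaries are deduced in Section \ref{sec:proofs}.

\section{Words and matchings}
\label{sec:words}

From now on $H$ is fixed and $n\to\infty$. All asymptotic estimates are uniform in the remaining data. We use the standard inequalities of Chernoff, Hoeffding and Azuma, including the hypergeometric case; see \cite{jlr}.

Let $X$ be an $n$--set and let $\pi=(x_1,\ldots,x_n)$ be an ordering of $X$. The \emph{word} of length $k$ defined by $\pi$ consists of the first $k$ letters of the periodic sequence
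$$
x_1,\ldots,x_n,x_1,\ldots,x_n,x_1,\ldots
$$
Any $n$ consecutive letters are distinct. The first $k\bmod n$ positions of $\pi$ are called \emph{heavy} and the others \emph{light}. A vertex occurs in the word $\lfloor k/n\rfloor+1$ times if its position is heavy, and $\lfloor k/n\rfloor$ times otherwise. Thus a family of $k/h$ blocks is almost regular if and only if there is a word of length $k$ in which every vertex occurs as often as it is covered by the family.

\begin{lemma}\label{lem:phi}
Let $A\subset X$ have $a$ elements. A word of length $k$ has at most $\varphi_a(k)$ letters from $A$. Moreover, $\varphi_a(k+k')\le\varphi_a(k)+\varphi_a(k')$.
\end{lemma}

\begin{proof}
At most $\min\{a,k\bmod n\}$ elements of $A$ have heavy positions, which gives the first claim. If the ordering begins with $A$, then its word of length $k+k'$ has exactly $\varphi_a(k+k')$ letters from $A$. It is a word of length $k$ followed by a word of length $k'$, and the second claim follows.
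\end{proof}

We need words which look random and yet contain each vertex a prescribed number of times in total. A \emph{swap} exchanges two vertices in the ordering of one word. Put
$$
M=n^{r-4/3}.
$$

\begin{lemma}\label{lem:swap}
Let $k_1,\ldots,k_t$ be positive integers with $t=O(n^{r-1})$, and let $A\subset X$ have $a\ge1$ elements. Let $\tau:X\to\Z$ vary by at most one on $A$, by at most one on $X\setminus A$, and by at most $m$ on $X$. Suppose that $\sum_{x\in X}\tau(x)=\sum_ik_i$ and
\begin{equation}\label{eq:range}
\frac an\sum_ik_i\le\sum_{x\in A}\tau(x)\le\sum_i\varphi_a(k_i).
\end{equation}
Take words of lengths $k_1,\ldots,k_t$ defined by independent uniformly random orderings. With probability $1-o(1)$ there is a sequence of swaps, at most $5M$ of which involve any given vertex, after which each $x$ occurs exactly $\tau(x)$ times in total.
\end{lemma}

\begin{proof}
Let $B=X\setminus A$, and let $\nu(x)$ denote the current total number of occurrences of $x$. Initially $\nu(x)$ is a sum of $t$ independent variables, each with range of length at most one, and its mean is within $m$ of $\tau(x)$. Since $M^2/t=\Omega(n^{1/3})$, with probability $1-o(1)$ we have $|\nu(x)-\tau(x)|\le M$ for all $x$. In that case the number
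$$
E=\sum_{x\in A}(\tau(x)-\nu(x))=-\sum_{x\in B}(\tau(x)-\nu(x))
$$
satisfies
\begin{equation}\label{eq:E}
|E|\le M\min\{|A|,|B|\}.
\end{equation}

We first correct the total on $A$. If $E>0$, swap a vertex of $B$ in a heavy position with a vertex of $A$ in a light position of the same word. This adds one letter from $A$. When no such swap is left in the $i$--th word, it has $\varphi_a(k_i)$ letters from $A$. By \eqref{eq:range} we can therefore make $E$ swaps of this kind. If $E<0$, swap instead a vertex of $A$ in a heavy position with a vertex of $B$ in a light one. When no such swap is left in the $i$--th word, every vertex of $B$ occurs in it at least as often as every vertex of $A$, so it has at most $ak_i/n$ letters from $A$. By \eqref{eq:range} we can make $|E|$ swaps of this kind.

In both cases the pairs of positions used in one word are disjoint. We choose these pairs as a function of the \emph{pattern}, that is, of the sets of positions initially occupied by $A$ in the $t$ orderings. The pattern also determines $E$. Given a pattern which satisfies \eqref{eq:E}, the elements of $A$ and of $B$ are arranged uniformly in their positions, independently in different words. Hence the number of swaps involving a given vertex is a sum of independent indicators, with mean $|E|/|A|$ or $|E|/|B|$. This mean is at most $M$, so with probability $1-o(1)$ no vertex is involved in more than $2M$ swaps.

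Now $|\nu(x)-\tau(x)|\le3M$ for all $x$, and $\nu-\tau$ sums to zero on each of $A$ and $B$. If $\nu\ne\tau$, there are $x,y$ in the same part with $\nu(x)>\tau(x)$ and $\nu(y)<\tau(y)$. Then
$$
\nu(x)\ge\tau(x)+1\ge\tau(y)>\nu(y),
$$
so some word contains $x$ once more than $y$. Swapping $x$ and $y$ in that word brings both $\nu(x)$ and $\nu(y)$ one unit closer to their targets. By repeating this we reach $\nu=\tau$ with at most $3M$ further swaps at each vertex.
\end{proof}

A few words will be turned into blocks directly, by means of the following theorem.

\begin{theorem}[Daykin and H\"aggkvist \cite{dh}]\label{thm:dh}
If $h\mid v$, then every $h$--graph on $v$ vertices with minimum vertex degree at least $(1-1/h)\binom{v-1}{h-1}$ has a perfect matching.
\end{theorem}

The next lemma keeps such greedy choices well spread. Given an $r$--graph $U$ on $X$ and $0<\eta<1$, call an $(r-1)$--set \emph{full} if it lies in at least $\eta n$ edges of $U$. An $h$--set is \emph{$(U,\eta)$--blocked} if it contains an edge of $U$ or a full set.

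\begin{lemma}\label{lem:blocked}
If every vertex has degree at most $\eta^2n^{r-1}$ in $U$, then every vertex lies in $O(\eta n^{h-1})$ sets which are $(U,\eta)$--blocked.
\end{lemma}

\begin{proof}
Fix a vertex $x$. At most $\eta^2n^{r-1}$ edges of $U$ contain $x$, and there are at most $\eta^2n^r$ edges in all. By double counting, at most $r\eta n^{r-2}$ full sets contain $x$, and there are at most $r\eta n^{r-1}$ full sets in all. An $l$--set lies in at most $n^{h-l}$ of the $h$--sets through $x$ if it contains $x$, and in at most $n^{h-l-1}$ of them otherwise. Each of the four contributions is thus $O(\eta n^{h-1})$.
\end{proof}

Most blocks will come from the following form of the R\"odl nibble.

\begin{theorem}[Ehard, Glock and Joos \cite{egj}]\label{thm:egj}
Let $0<\delta<1$, $u\ge2$ and $\zeta=\delta/(50u^2)$, and let $\Delta$ be sufficiently large. Let $\mathcal A$ be a $u$--graph with at most $\exp(\Delta^{\zeta^2})$ edges, in which every vertex has degree at most $\Delta$ and every pair of vertices has degree at most $\Delta^{1-\delta}$. Let $\mathcal W$ be a set of at most $\exp(\Delta^{\zeta^2})$ nonnegative weight functions on $E(\mathcal A)$, each satisfying $\omega(E(\mathcal A))\ge\Delta^{1+\delta}\max_e\omega(e)$. Then $\mathcal A$ has a matching $\mathcal M$ such that
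$$
\omega(\mathcal M)=(1\pm\Delta^{-\zeta})\,\omega(E(\mathcal A))/\Delta\qquad\text{for all }\omega\in\mathcal W.
$$
\end{theorem}

\section{The decomposition}
\label{sec:dec}

We first recall the theorem of Keevash, in the case of two parts. Let $H^*$ and $G^*$ be $r$--graphs with vertex partitions $(V_1,V_2)$ and $(X_1,X_2)$. The \emph{index} $\iota(f)\in\Z^2$ of a vertex set $f$ lists the sizes of its intersections with the two parts. Let $\mathcal I$ be the set of indices of the edges of $H^*$, and suppose that all the edges of $G^*$ have their index in $\mathcal I$.

The \emph{degree vector} of a vertex set lists, for each index in $\mathcal I$, the number of edges of that index which contain the set. We call $G^*$ \emph{divisible} if the degree vector of every $f\subset V(G^*)$ lies in the group generated by the degree vectors of the subsets of $V(H^*)$ of index $\iota(f)$.

Let $p(\iota)$ be the proportion of the $r$--sets of index $\iota$ which are edges of $G^*$, and let $e_1,e_2$ be the unit vectors of $\Z^2$. We call $G^*$ \emph{$(c,s)$--typical} if, for $j=1,2$ and any $l\le s$ distinct $(r-1)$--sets $f_1,\ldots,f_l$, the number of vertices of $X_j$ which form an edge with each of these sets is
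$$
(1\pm lc)\,|X_j|\prod_{k=1}^lp(\iota(f_k)+e_j).
$$

\begin{theorem}[Keevash {\cite[Theorem 3.2]{keevash3}}, a case of {\cite[Theorem 7.8]{keevash2}}]\label{thm:keevash}
Let $H^*$ have $w$ vertices. There is $s$ such that for every $\xi>0$ there are $c>0$ and $n_1$ with the following property. Suppose that $G^*$ is divisible and $(c,s)$--typical, that $p(\iota)>\xi$ for all $\iota\in\mathcal I$, and that $|X_1|$ and $|X_2|$ are at least $n_1$ and within a factor $2^{50w^3}$ of each other. Then $G^*$ has an $H^*$--decomposition in which every block has $V_1$ in $X_1$ and $V_2$ in $X_2$.
\end{theorem}

As in \cite{keevash2}, we take $V_1=V(H)$ and let $V_2$ be a set of $r-1$ new vertices. The edges of $H^*$ are those of $H$ together with the sets $\{v\}\cup V_2$, $v\in V(H)$. Thus $\mathcal I=\{(r,0),(1,r-1)\}$. We fix an integer $s\ge m$ for which Theorem \ref{thm:keevash} holds with this $H^*$.

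Let $\Lambda\subset\Z^2$ be the group generated by the vectors $(\deg_H(v),1)$, $v\in V(H)$, and put $\alpha=1/(rm^2)$. By the \emph{codegree} of an $r$--graph we mean the maximum degree of an $(r-1)$--set. All our existence results follow from the next lemma.

\begin{lemma}\label{lem:main}
Let $n$ be large. Let $G$ be an $H$--divisible $r$--graph with $mb$ edges on an $n$--set $X$, whose complement has codegree at most $\sqrt n$. Let $A\subset X$ have $a\ge\alpha n$ elements, let $R$ and $1\le g\le m$ be integers, and let $\rho$ take the value $R$ on $A$ and $R-g$ on $X\setminus A$. Suppose that
$$
\sum_{x\in X}\rho(x)=hb\qquad\text{and}\qquad(\deg_G(x),\rho(x))\in\Lambda\ \text{ for all }x\in X.
$$
Let $(k_i)$ be positive multiples of $h$ with $\sum_ik_i=hb$ and $\sum_i\varphi_a(k_i)\ge aR$. Then $G$ has an $H$--decomposition which splits into almost regular families of sizes $k_i/h$.
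\end{lemma}

\begin{proof}
Note that $hb=(1+o(1))hn^r/(m\,r!)$. The proof has six steps.

\medskip

{\bf Step 1.} Reducing to families of linear size.

If $k_i>(h+1)n$, replace it by the two numbers $hn$ and $k_i-hn$. An almost regular family of $n$ blocks is regular, so its union with another almost regular family is almost regular. If two of the $k_i$ are at most $a/2$, replace them by their sum. An almost regular family of the resulting size is a partial parallel class, and it can be split arbitrarily. Neither operation changes $\sum_i\varphi_a(k_i)$.

We may therefore assume that the numbers are $k_0,k_1,\ldots,k_t$, where
$$
0\le k_0\le a/2\qquad\text{and}\qquad a/2<k_i\le(h+1)n\quad(1\le i\le t).
$$
In particular,
\begin{equation}\label{eq:t}
(1-o(1))\frac{hb}{(h+1)n}\le t\le\frac{2hb}{\alpha n},
\end{equation}
so that $t=\Theta(n^{r-1})$.

By the codegree condition, every set of at least $a/2$ vertices contains a copy of $K_h^r$ in $G$. We can thus choose greedily $k_0/h$ vertex--disjoint blocks inside $A$. They form the family corresponding to $k_0$. Let $\tau$ be obtained from $\rho$ by subtracting one at each of their vertices.

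The values of $\tau$ on $A$ are at least its values outside $A$. Since $\varphi_a(k_0)=k_0$, we also have $\sum_{x\in A}\tau(x)=aR-k_0\le\sum_{i\ge1}\varphi_a(k_i)$. Hence $\tau$ and $k_1,\ldots,k_t$ satisfy the hypotheses of Lemma \ref{lem:swap}.

\medskip

{\bf Step 2.} Choosing the words.

Put
$$
q=\lfloor a/4\rfloor,\qquad\theta=q/n,\qquad\beta=tq/(hb).
$$
By \eqref{eq:t}, both $\theta$ and $\beta$ are bounded below by a positive constant depending only on $H$. Since $k_i>2q$ for $i\ge1$, we have $\beta\le1/2$.

Take independent random words of lengths $k_1,\ldots,k_t$. The first $q$ letters of the $i$--th word form its \emph{reserve} $Q_i$. Cut the rest of the word, at places fixed in advance, into $O(1)$ \emph{segments} with lengths between $q$ and $2q$. Each reserve and each segment is a uniformly random subset of $X$ of its size. Segments at different places are regarded as different even if they are equal as sets. With probability $1-o(1)$ the following hold.
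\begin{enumerate}
\item[(P1)] Every set $W$ of at most $s$ vertices lies in $(\theta^{|W|}+o(1))t$ reserves.
\item[(P2)] The reserves of any $l\le s$ different words have $(\theta^l+o(1))n$ common vertices.
\item[(P3)] For every $r$--set $e$, the sum of $|S|^{1-r}$ over the segments $S\supset e$ is $(1-\beta)h/(m\,r!)+o(1)$.
\end{enumerate}
Indeed, (P1) follows from Chernoff's inequality, and (P2) from its hypergeometric version, by adding one reserve at a time. In (P3) the $t$ words contribute independent terms of size $O(n^{1-r})$, so Hoeffding's inequality applies. The mean is
$$
(1+o(1))\sum_S|S|^{1-r}\Big(\frac{|S|}{n}\Big)^r=(1+o(1))\frac{hb-k_0-tq}{n^r}=\frac{(1-\beta)h}{m\,r!}+o(1).
$$

Fix words which satisfy (P1)--(P3) and the conclusion of Lemma \ref{lem:swap}, and perform the swaps. Reserves and segments keep their places in the words. Each vertex $x$ now occurs $\tau(x)$ times in total. It suffices to decompose the rest of $G$ into families such that the $i$--th family covers each vertex as often as it occurs in the $i$--th word.

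There were at most $5Mn$ swaps, so only $O(n^{r-7/6})$ words took more than $n^{5/6}$ of them. Among the other words choose $\binom y{r-1}$, with $y$ as large as possible, and call them \emph{good}. This choice discards $O(n^{r-2})$ further words. Hence the words which are not good, called \emph{exceptional}, number $O(n^{r-7/6})=o(t)$.

Whether a set lies in a given reserve or segment is affected only by swaps involving a vertex of that set. Each vertex is involved in at most $5M=o(t)$ swaps, and each good reserve has changed in $o(n)$ elements. Therefore (P1)--(P3) still hold when only good words are counted. From now on, reserves and segments are those of good words.

\medskip

{\bf Step 3.} Turning the exceptional words into blocks.

Put $q'=h\lfloor q/h\rfloor$. Cut each exceptional word into $O(1)$ pieces whose lengths are multiples of $h$ between $q'$ and $2q'$. Each piece is a set of $\Theta(n)$ vertices. We cover the pieces one at a time by vertex--disjoint blocks.

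Let $U$ consist of the non-edges of $G$ and the edges of the blocks chosen so far, and let $\eta=n^{-1/20}$. Throughout this step the vertex degrees of $U$ are $O(n^{r-7/6})$, and so at most $\eta^2n^{r-1}$. Let $P$ be the next piece. By Lemma \ref{lem:blocked}, every vertex of $P$ lies in $(1-o(1))\binom{|P|-1}{h-1}$ subsets of $P$ of size $h$ which are not $(U,\eta)$--blocked. By Theorem \ref{thm:dh} we can partition $P$ into such sets. We place a block on each of them.

An $(r-1)$--set gains at most $m$ edges of $U$ from each piece, and none once it is full. Hence, at the end of this step, the unused edges of $G$ form an $r$--graph $G'$ whose complement has codegree at most $\eta n+m=o(n)$.

\medskip

{\bf Step 4.} Covering most of each segment.

Put each edge of $G'$ independently in $G_0$ with probability $\beta$, and in $G_1$ otherwise. By (P2) and Chernoff's inequality, we can fix an outcome such that the following hold for any $l\le s$ distinct $(r-1)$--sets $f_1,\ldots,f_l\subset X$.
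\begin{enumerate}
\item[(P4)] For any $l'\le s$ different good words, there are $(\beta^l\theta^{l'}+o(1))n$ vertices which lie in all their reserves and form an edge of $G_0$ with every $f_j$.
\item[(P5)] Every segment $S$ has $((1-\beta)^l+o(1))|S|$ vertices which form an edge of $G_1$ with every $f_j$.
\end{enumerate}
Here we used that the sets $f_j\cup\{x\}$, with $x\notin f_1\cup\cdots\cup f_l$, are all distinct.

Let $\kappa$ be the number of automorphisms of $H$. By embedding $H$ one vertex at a time and using (P5), we see that each vertex of a segment $S$ lies in
$$
(1+o(1))\,h(1-\beta)^m|S|^{h-1}/\kappa
$$
copies of $H$ in $G_1[S]$, and each edge of $G_1[S]$ belongs to
$$
(1+o(1))\,m\,r!\,(1-\beta)^{m-1}|S|^{h-r}/\kappa
$$
of them.

A \emph{cell} is a pair $(S,x)$, where $S$ is a segment and $x\in S$. We define an $(m+h)$--graph $\mathcal A$ whose vertices are the cells and the edges of $G_1$. For every segment $S$ and every copy of $H$ in $G_1[S]$, consider the set formed by the $m$ edges of the copy and the $h$ cells $(S,x)$ at its vertices. Include this set in $\mathcal A$ with probability $(q/|S|)^{h-1}$, independently of the others.

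By the first count above, every cell has expected degree $(1+o(1))D$, where
$$
D=h(1-\beta)^mq^{h-1}/\kappa=\Theta(n^{h-1}).
$$
By the second count and (P3), the expected degree of an edge $e$ of $G_1$ is
$$
(1+o(1))\frac{m\,r!\,(1-\beta)^{m-1}q^{h-1}}{\kappa}\sum_{S\supset e}|S|^{1-r}=(1+o(1))D.
$$
By Chernoff's inequality we may fix $\mathcal A$ with all its degrees equal to $(1+o(1))D$.

Every pair of vertices of $\mathcal A$ has degree $O(n^{h-2})$. Indeed, a pair which includes a cell determines the segment and at least two vertices of the copy. Two edges of $G_1$ determine at least $r+1$ vertices, and there are $O(n^{r-1})$ segments.

Consider the following subsets $Z$ of $V(\mathcal A)$: the edges of $G_1$ through a given $(r-1)$--set, the cells of a given word, and the cells at a given vertex. There are polynomially many of them. For each one with $|Z|\ge n^{3/4}$ take the weight function $\omega_Z(T)=|T\cap Z|$, $T\in E(\mathcal A)$. Its maximum is at most $m+h$ and its total is $(1+o(1))D|Z|$. We apply Theorem \ref{thm:egj} with $\delta=1/(2h)$ and with $\Delta$ the maximum degree of $\mathcal A$. Its hypotheses hold because $\Delta^\delta=O(\sqrt n)$. The resulting matching misses at most $o(|Z|)+n^{3/4}$ elements of each set $Z$.

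This matching is a set of edge--disjoint blocks in $G_1$, and we put each of them in the family of its word. The unused edges of $G_1$ form an $r$--graph $L$ of codegree $o(n)$. For some $\varepsilon=o(1)$ with $\varepsilon\ge n^{-1/4}$, there remain at most $\varepsilon n$ uncovered cells in each word and at most $\varepsilon n^{r-1}$ at each vertex.

\medskip

{\bf Step 5.} Covering the remaining cells.

We treat the uncovered cells one at a time. For a cell $(S,x)$ of the $i$--th word we choose a block in $G_0$ on $x$ and $h-1$ other vertices of $Q_i$, which we call \emph{helpers}. We add the block to the $i$--th family and delete the helpers from $Q_i$.

Let $U$ now be the union of the blocks already chosen in this step, and let $\eta=\varepsilon^{1/5}$. We require that the vertex set of the new block is not $(U,\eta)$--blocked, and that each helper has been a helper fewer than $\sqrt\varepsilon\,n^{r-1}$ times before.

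Let us check that such a block exists. By (P4), embedding $H$ one vertex at a time gives $\Omega(n^{h-1})$ vertex sets of copies of $H$ in $G_0$ which consist of $x$ and $h-1$ other vertices of the original $Q_i$. At most $h\varepsilon n$ vertices have been deleted from $Q_i$. Helpers are used at most $h\varepsilon n^r$ times in total, so at most $h\sqrt\varepsilon\,n$ vertices are barred from being helpers. Finally, the vertex degrees of $U$ are at most
$$
m(\varepsilon n^{r-1}+\sqrt\varepsilon\,n^{r-1}+1)\le\eta^2n^{r-1},
$$
so Lemma \ref{lem:blocked} applies. Altogether only $o(n^{h-1})$ of the vertex sets are excluded.

At the end of this step $U$ has codegree at most $\eta n+m=o(n)$. Every reserve has lost $o(n)$ vertices, and every vertex has left $o(t)$ reserves. The unused edges of $G$ form the $r$--graph
$$
G''=(G_0\setminus U)\cup L.
$$
It follows that (P1) and (P4) hold for the reduced reserves, with $G''$ in place of $G_0$.

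The letters not yet covered are exactly those of the reduced reserves. Consequently each $|Q_i|$ is a multiple of $h$, and the number of reserves containing $x$ is $\rho(x)$ minus the number of blocks through $x$ chosen so far.

\medskip

{\bf Step 6.} Covering the reserves.

Let $Y$ be a set of $y$ new vertices. Label the good words by the $(r-1)$--subsets of $Y$ through a uniformly random bijection, and write $Q_f$ for the reserve with label $f$. Let $G^*$ have parts $X_1=X$ and $X_2=Y$. Its edges are those of $G''$ and the sets $\{x\}\cup f$ with $x\in Q_f$. We verify the hypotheses of Theorem \ref{thm:keevash}.

\emph{Sizes and densities.} Since $\binom y{r-1}=(1+o(1))t$, it follows from \eqref{eq:t} that $1/(2rm)\le y/n\le3hm$. As $m\le2^h$, this is within the allowed range. By (P4) we have $p(r,0)=\beta+o(1)$ and $p(1,r-1)=\theta+o(1)$. Both exceed a constant $\xi>0$ depending only on $H$.

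\emph{Typicality.} An $(r-1)$--set can have neighbours in $X$ only if it is contained in $X$ or in $Y$. It can have neighbours in $Y$ only if its index is $(1,r-2)$. If a set of another index is involved, both sides of the typicality condition vanish. The required estimate for neighbours in $X$ is (P4).

For neighbours in $Y$, consider $l\le s$ distinct sets of index $(1,r-2)$, and group them by their intersections with $Y$. We obtain distinct $(r-2)$--sets $T_1,\ldots,T_u\subset Y$ and sets $W_1,\ldots,W_u\subset X$ with $\sum_j|W_j|=l$. Up to an error $O(1)$, we have to count the vertices $z\in Y\setminus\bigcup_jT_j$ such that
$$
W_j\subset Q_{T_j\cup\{z\}}\qquad(1\le j\le u).
$$
The $O(n)$ labels $T_j\cup\{z\}$ are all distinct. By (P1), each $z$ is counted with probability $\theta^l+o(1)$. Exchanging the words of two labels changes the count by at most two. Hence exposing the words of these $O(n)$ labels one at a time gives a martingale with differences at most two. By Azuma's inequality, the count deviates from its mean by more than $n^{3/4}$ with probability $e^{-\Omega(\sqrt n)}$. We can thus fix a labelling for which all these counts are $(\theta^l+o(1))y$. Then $G^*$ is $(o(1),s)$--typical.

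\emph{Divisibility.} We go through the possible indices of a vertex set.
\begin{itemize}
\item Index $(0,0)$. The degree vector is $(b-b')(m,h)$, where $b'$ is the number of blocks chosen so far. The generator is $(m,h)$.
\item Index $(1,0)$. The group is $\Lambda$. The degree vector of $x$ is obtained from $(\deg_G(x),\rho(x))\in\Lambda$ by subtracting a generator for each chosen block through $x$.
\item Index $(l,0)$ with $2\le l\le r$. All second coordinates vanish. The condition holds because $G''$ is obtained from $G$ by deleting blocks, and so is $H$--divisible.
\item Index $(0,l)$ with $1\le l\le r-1$. The generator is $(0,h)$, and every $|Q_f|$ is a multiple of $h$.
\item Index $(1,l)$ with $1\le l\le r-1$. The generator is $(0,1)$, and the first coordinate of the degree vector vanishes.
\end{itemize}
Sets of any other index lie in no edge of $G^*$.

By Theorem \ref{thm:keevash}, $G^*$ has an $H^*$--decomposition which respects the parts. Its blocks restrict to an $H$--decomposition of $G''$. For each label $f$, the blocks which send $V_2$ to $f$ restrict to copies of $H$ whose vertex sets partition $Q_f$. We add these copies to the family of the word labelled $f$.

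Now every edge of $G$ lies in exactly one block, and the $i$--th family covers each vertex as often as it occurs in the $i$--th word. That family is therefore almost regular and has $k_i/h$ blocks.
\end{proof}

\section{Proofs of the results}
\label{sec:proofs}

We return to the notation of Section \ref{intro}, and first check the properties of $a$. If $\gamma=0$, then $R=N$ and $a=n$. If $\gamma>0$, then $d_1h\equiv rm\pmod\gamma$, so that
$$
d_1hb\equiv rmb=n\binom{n-1}{r-1}\equiv d_1nR\pmod\gamma.
$$
Hence $hb\equiv nR\pmod g$, and $a$ is an integer by \eqref{eq:a}. In both cases
$$
a=\frac{n(N-R+g)}{g},\qquad n-a=\frac{n(R-N)}{g}.
$$
Since $R-g<N\le R$, $g\le m$ and $rmN$ is an integer, we obtain
\begin{equation}\label{eq:asize}
\alpha n\le a\le n,\qquad\text{and either}\quad a=n\quad\text{or}\quad n-a\ge\alpha n.
\end{equation}

\medskip

{\bf Proof of Theorem \ref{thm:main}.} Suppose that the design exists, and let $A$ consist of $a$ vertices lying in the largest numbers of blocks. By \eqref{eq:cong}, every vertex lies in at least $R$ blocks or in at most $R-g$ blocks. Thus either every vertex of $A$ lies in at least $R$ blocks, or every vertex outside $A$ lies in at most $R-g$ blocks. By \eqref{eq:a}, in both cases there are at least $aR$ incidences between $A$ and the blocks. By Lemma \ref{lem:phi}, the $i$--th family accounts for at most $\varphi_a(hb_i)$ of them. This proves \eqref{eq:main}.

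Conversely, assume \eqref{eq:main}. Let $G=K_n^r$, let $A$ be any set of $a$ vertices, and let $\rho$ be $R$ on $A$ and $R-g$ elsewhere. The group $\Lambda$ is generated by $(d_1,1)$ and $(\gamma,0)$. Every value taken by $\rho$ is a solution of \eqref{eq:cong}, so $(\deg_G(x),\rho(x))\in\Lambda$ for all $x$. By \eqref{eq:a} and \eqref{eq:asize}, Lemma \ref{lem:main} applies with $k_i=hb_i$.
\qed

\medskip

{\bf Proof of Corollary \ref{cor:chi}.} Let $t$ be the maximum in the statement. In any design some vertex lies in at least $N$ blocks, and hence in at least $R$ blocks. Moreover, a partial parallel class has at most $\lfloor n/h\rfloor$ blocks. Thus $\chi(H,n)\ge t$.

For the upper bound write $b=b_1+\cdots+b_t$ with terms which differ by at most one. Since $t=O(n^{r-1})$, the terms are positive, and they are at most $\lfloor n/h\rfloor$ by the choice of $t$. Hence $\varphi_a(hb_i)=\min\{a,hb_i\}$, and it suffices to check \eqref{eq:main}.

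If $a=n$, the left side of \eqref{eq:main} is $hb=aR$. If $hb_i\ge a$ for all $i$, it is $at\ge aR$. In the remaining case $hb_i<a+h$ for all $i$, and so the left side is at least
$$
hb-ht=aR+(n-a)(R-g)-ht.
$$
By \eqref{eq:asize} we have $(n-a)(R-g)=\Omega(n^r)$, while $ht=O(n^{r-1})$. Therefore \eqref{eq:main} holds and $\chi(H,n)=t$.

Now let $H$ be a graph. Then $N=(n-1)/d\le n-1$ and $g\le h$, so $R<N+h$. Also
$$
\frac{b}{\lfloor n/h\rfloor}\le\frac{nN}{n-h+1}\le N+h-1+o(1).
$$
Since $2mN$ is an integer, the right side is less than $\lfloor N\rfloor+h$ for large $n$. Hence $t\le N+h$.
\qed

\medskip

{\bf Proof of Corollary \ref{cor:baranyai}.} If $g=1$, then $hb=n(R-1)+a$. By Lemma \ref{lem:phi},
\begin{equation}\label{eq:auto}
\sum_i\varphi_a(hb_i)\ge\varphi_a(n(R-1)+a)=aR,
\end{equation}
and Theorem \ref{thm:main} applies. Steiner systems are the case $H=K_h^r$, in which $\gamma=0$ and $g=1$.
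\qed

\medskip

{\bf Proof of Corollary \ref{cor:chw}.} By adding classes of size one, to be deleted at the end, we may assume that $\sum_ib_i=\mu(n)$. Let $G$ be the graph of the pairs covered by a partial Steiner triple system with $\mu(n)$ triples. The complement of $G$ has no edges, or is a perfect matching, or is a $4$--cycle, or is a star $K_{1,3}$ together with a perfect matching of the other vertices; see \cite{spencer}. In particular, it has maximum degree at most three.

Take $H=K_3$ and $\rho(x)=\deg_G(x)/2$. Then $G$ is $H$--divisible, $(\deg_G(x),\rho(x))\in\Lambda$ for all $x$, and $\sum_x\rho(x)=3\mu(n)$. The function $\rho$ takes its maximum value $R$ on a set of $a\ge n-4$ vertices, and the value $R-1$ elsewhere. Hence \eqref{eq:auto} holds with these values of $a$ and $R$. Lemma \ref{lem:main}, with $g=1$, gives a triangle decomposition of $G$ which splits into almost regular families of sizes $b_1,\ldots,b_t$. Since $b_i\le n/3$, these families are partial parallel classes.
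\qed

\end{document}
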